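# Monodromy dependence of isomonodromic tau functions in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Monte, Desiraju and Gavrylenko computed the full logarithmic differential of the tau function of a Fuchsian system on a torus, and conjectured a formula in genus $g\ge2$. We prove their conjecture, with the tau function given by a ratio of two Fredholm determinants. It follows from a gluing formula that holds in every genus and rank, for poles of any order.

## 1. Introduction

### Previous results

*Genus 0.* Jimbo, Miwa and Ueno [JMU] defined the tau function as a function of the times. Its monodromy dependence was determined in [B, ILP]. Bertola and Korotkin [BK] identified it with the generating function of the monodromy symplectomorphism. Fredholm determinant formulas were found in [GL, CGL].

*Genus 1, simple poles.* Del Monte, Desiraju and Gavrylenko gave a Fredholm determinant formula in [DDG1]. The main theorem of [DDG2] is the identity $\delta\log\mathcal T=\omega-\omega_{3pt}$, where $\omega_{3pt}$ is built from the three-point systems of a pants decomposition. In [DDG3] they used it to compute the modular connection constant of the one-punctured torus.

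*Genus $g\ge2$.* The Hamiltonian structure is known [LO, Kr]. On a fixed curve, [BNR] relates the Malgrange–Fay form to the Goldman form, and [BR] gives a variational formula for determinants of integrable kernels. Hao and Neitzke [HN] propose a regularized determinant on a spectral network for a rank two tau function defined by conformal field theory.

In [DDG2, (4.2)] it was conjectured that for $SL_N$ Fuchsian systems in genus $g\ge 2$,

$$
\delta\log\mathcal T=\sum_{a=1}^{(N^2-1)(g-1)}P_a\,\delta_{\mathcal M}Q_a+\sum_{j=1}^{3g-3+n}H_j\,\delta t_j+\sum_{k=1}^n\operatorname{tr}\big(m_k\,\delta_{\mathcal M}G_k\,G_k^{-1}\big)-\omega_{3pt}.\tag{1}
$$

Here $\delta$ is the differential in all parameters, and $\delta_{\mathcal M}$ is its part along the monodromy data. Both (1) and the Fredholm determinant it requires were left open there. I know of no later proof.

### What is new

- Theorem 1 extends the main theorem of [DDG2] to every genus and to poles of any order. The irregular case is new already on the torus.
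- Theorem 2 proves (1) for all $g\ge2$, $n\ge0$, $N\ge2$ and all pants decompositions. Corollary 3 allows general Lagrangian families of twist matrices.
- Theorem 4 continues the determinant to all of Teichmüller space and determines the monodromy dependence of the connection constants.

As in genus one, the monodromy must be generic for $\omega_{3pt}$ to exist. We prove that the required conditions hold on a dense open set.

Our kernel adapts that of [GL, CGL] to half-differentials. Its variation is a free-fermion Ward identity, and sewing determinants for scalar Szegő kernels appear in [TZ]. The main step is to compare two connections on the same bundle, so that the Szegő kernel cancels.

## 2. Definitions and results

Throughout, $\oint$ includes the factor $1/2\pi i$.

### 2.1 Sewn curves

Take a finite connected graph with half-edges $h$ attached to vertices $v(h)$, and edges $e=\{h,\bar h\}$. *Sewing data* consist of:

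- for each edge, a sphere with coordinates $w_h=1/w_{\bar h}$ and a smooth Jordan curve $c_e$ separating $0$ from $\infty$, whose closed side containing $w_h=0$ is denoted $\Delta_h$;
- for each vertex, a sphere $\mathbb P_v$ with coordinate $z$;
- Möbius maps $\phi_h$ from the edge spheres to the $\mathbb P_{v(h)}$, such that the discs $D_h=\phi_h(\Delta_h)$ are disjoint.

Let $F_v$ be the closure of $\mathbb P_v\setminus\bigcup D_h$. Identifying $\phi_h(w)$ with $\phi_{\bar h}(w)$ for $w\in c_e$ glues the $F_v$ into a compact Riemann surface $\Sigma$. A neighbourhood of $c_e$ is a chart, called a *neck*.

Lifts of the Möbius maps to $SL_2$ define a bundle $\kappa$ of half-differentials on $\Sigma$. They preserve the Cauchy kernel $\mathcal C(x,y)=\sqrt{dx}\sqrt{dy}/(x-y)$.

Marked points $z_1,\dots,z_n$ lie in the interiors of the $F_v$. The *special points* are the $z_k$ and the points $p_h=\phi_h(w_h=0)$. At a special point $p$ we use the coordinate $u_p=z-p$, or $1/z$ if $p$ is held at $\infty$. We abbreviate these to $u_k$ and $u_h$, and put

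$$\epsilon_h=\frac{du_h}{dw_h}(p_h),\qquad q_e=\epsilon_h\epsilon_{\bar h}.$$

All data depend holomorphically on a point of a polydisc $B$, with the curves $c_e$ fixed. The differential $\delta$ on $B$ is taken at fixed $z$ on $\mathbb P_v$ and at fixed $w$ on the necks. We fix branches of $\log\epsilon_h$, and hence of $\log q_e$.

### 2.2 Models and the determinant

Let $E$ be a rank $N$ bundle on $\Sigma$, with a meromorphic connection $\nabla$ having poles of any order at the $z_k$. A *presentation* is a choice of holomorphic frames near each $F_v$ and on each neck. Components of a section satisfy $f_e=\Psi_hf_v$ near $\partial D_h$. We write $\nabla=d+L_v$ on $F_v$ and $\nabla=d+A$ on the necks. Fundamental solutions satisfy $d\Phi=\Phi L_v$.

A presentation is a *model* for $\nabla$ if

1. each $\Psi_h$ extends holomorphically and invertibly to $D_h$;
2. $A=a_h\,dw_h/w_h$, for matrices $a_h=-a_{\bar h}$ independent of $w$.

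In a model, $L_v$ extends to a rational system on $\mathbb P_v$. It has at most a simple pole at $p_h$, with local solution

$$w_h^{a_h}\Psi_h=u_h^{a_h}\hat G_h,\qquad \hat G_h=(w_h/u_h)^{a_h}\Psi_h .$$

Here $\log(w_h/u_h)=-\log\epsilon_h$ at $p_h$. For a pants decomposition, the $L_v$ are the three-point systems of [DDG2].

For $v(h)=v(h')$ define

$$K_{hh'}(x,y)=\Psi_h(\phi_hx)\,\Psi_{h'}(\phi_{h'}y)^{-1}\,\mathcal C(\phi_hx,\phi_{h'}y)-\delta_{hh'}\,\mathcal C(x,y),$$

and put $K_{hh'}=0$ otherwise. This kernel is holomorphic on $\Delta_h\times\Delta_{h'}$. On $\mathcal H=\bigoplus_eL^2(c_e;\mathbb C^N)$ set

$$(K_{hh'}f)(x)=\oint_{\partial\Delta_{h'}}K_{hh'}(x,y)f(y)\quad(x\in\partial\Delta_h),\qquad K=\sum_{h,h'}K_{hh'}.$$

The operator $K$ has a smooth kernel, so it is of trace class. Define

$$\mathcal D_\nabla=\prod_{e=\{h,\bar h\}}q_e^{\frac12\operatorname{tr}a_h^2}\;\det(1-K).\tag{2}$$

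### 2.3 The gluing formula

At each $z_k$ fix any formal frame of $E$. In a presentation it is given by a matrix $\hat G_k\in GL_N(\mathbb C[[u_k]])$, which transforms like $\Psi_h$ when the frame on $F_v$ changes. In a model, define

$$\omega_{loc}=\sum_v\ \sum_{p\in\mathbb P_v\text{ special}}\operatorname{Res}_p\operatorname{tr}\big(L_v\,\hat G_p^{-1}\delta\hat G_p\big).$$

This is a sum of genus zero forms of the type introduced in [ILP].

On the necks put $\xi_h=\delta\phi_h/\phi_h'$, viewed as a vector field, and $\eta_h=(\delta\Psi_h\Psi_h^{-1})\circ\phi_h$. Let $\psi$ be a quadratic differential and $J$ an $\operatorname{End}E$-valued one-form, both with poles only at the $z_k$. Define one-forms on $B$ by

$$V(\psi)=\sum_h\oint_{\partial\Delta_h}\xi_h\psi,$$

$$\Lambda_\nabla(J)=\sum_h\oint_{\partial\Delta_h}\operatorname{tr}J(\eta_h-\xi_hA)+\sum_k\operatorname{Res}_{z_k}\operatorname{tr}\big(J\hat G_k^{-1}\delta\hat G_k\big).$$

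In the first sum $J$ is written in the neck frame, and in the second in the frame on $F_v$. Lemma 7 shows that $\Lambda_\nabla$ does not depend on the presentation.

A *twist* is a holomorphic connection $\nabla^0$ on $E$, and the *Lax matrix* is $L=\nabla-\nabla^0$. In flat frames of $\nabla^0$, $L$ is a twisted differential as in [DDG2, §4], and the twist matrices are the monodromy of $\nabla^0$. Put

$$\omega=\Lambda_{\nabla^0}(L)-V\big(\tfrac12\operatorname{tr}L^2\big).$$

The twist is *Schottky* if it has trivial monodromy on each $F_v$, as it does in the genus one setting of [DDG2]. In that case choose a spanning tree, and half-edges $h_1,\dots,h_g$ of the remaining edges. There are flat frames with $\Psi_{h_j}=T_j$ constant and all other $\Psi_h=1$. They form a model for $\nabla^0$, and in them

$$\omega=\sum_{j=1}^g\operatorname{tr}(\Pi_jT_j^{-1}\delta T_j)+\sum_k\operatorname{Res}_{z_k}\operatorname{tr}(L\hat G_k^{-1}\delta\hat G_k)-V\big(\tfrac12\operatorname{tr}L^2\big),\qquad \Pi_j=\oint_{\partial D_{h_j}}L.\tag{3}$$

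Now suppose that $e^{\Theta_k}\hat G_k$ are formal solutions, where $\Theta_k$ is diagonal and equals $m_k\log u_k$ plus a polynomial in $u_k^{-1}$. Call a tangent vector $\partial$ to $B$ *isomonodromic* if, for some fundamental solution $\Phi$, the matrix $M=\Phi^{-1}\partial\Phi$ is independent of the branch of $\Phi$ and is meromorphic at $z_k$ with expansion

$$M=\hat G_k^{-1}\,\partial\Theta_k\,\hat G_k+\hat G_k^{-1}\partial\hat G_k.\tag{4}$$

This is the deformation condition of [JMU]. For simple poles $\Phi=C_ku_k^{m_k}\hat G_k$, so it holds whenever $\partial$ annihilates the monodromy, the $C_k$ and the $m_k$.

**Theorem 1.** *Let $\nabla$ and $\nabla^0$ each have a model over $B$, with local forms $\omega_{loc}$ and $\omega^0_{loc}$. Suppose that $H^0(E\otimes\kappa)=0$ at some point of $B$. Then $\mathcal T=\mathcal D_\nabla/\mathcal D_{\nabla^0}$ extends to a holomorphic function without zeros on $B$, and*

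$$\delta\log\mathcal T=\omega-\omega_{loc}+\omega^0_{loc}.\tag{5}$$

*For Schottky twists in flat frames, $\omega^0_{loc}=0$. For every isomonodromic vector $\partial$,*

$$\omega(\partial)=V\big(\tfrac12\operatorname{tr}L^2\big)(\partial)-\sum_k\operatorname{Res}_{z_k}\operatorname{tr}\big(\hat G_kL\hat G_k^{-1}\,\partial\Theta_k\big).\tag{6}$$

The right side of (6) is the Jimbo–Miwa–Ueno form together with the Hamiltonians for the moduli of the curve. Lemma 10 shows that models exist generically, for poles of any order.

### 2.4 Fuchsian systems

Fix a pants decomposition of a surface of genus $g\ge2$ with $n$ marked points. We first construct sewing data over the Teichmüller space $\mathbb T_{g,n}$.

Choose a spanning tree of the dual graph. By Koebe's retrosection theorem, $\Sigma_t$ is uniformized by a Schottky group for which the $g$ curves outside the tree lift to Jordan curves. All the pants curves then do so. The normalized generators and the lifts of the marked points are holomorphic in $t\in\mathbb T_{g,n}$ [Be, He].

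Let $F_v$ be a lift of each piece. A complementary disc $D_h$ that contains no lift of a marked point contains infinitely many lifts of pieces. It then contains limit points, and hence fixed points, of the group. So we may take $p_h\in D_h$ to be a lift of a marked point or a fixed point, and follow it as $t$ varies.

Put the three special points of $\mathbb P_v$ at $0,1,\infty$. For one half-edge $h$ of each edge, let $w_h$ be the Möbius function with $\epsilon_h=1$ that vanishes at $p_h$ and has its pole at the point $p_{\bar h}$ of the adjacent lift.

All dependence on $t$ now lies in the $\phi_h$, and $\xi_h-\xi_{\bar h}$ is the Kodaira–Spencer cocycle. The Hamiltonians are therefore given by

$$V\big(\tfrac12\operatorname{tr}L^2\big)=\sum_jH_j\,\delta t_j .$$

Call a family of Fuchsian models *frozen* if the systems $L_v$ and their local solutions $u_h^{a_h}\hat G_h$, $u_k^{m_k}\hat G_k$ depend on parameters $\mu$ but not on $t$. Sewing with $\Psi_h=(u_h/w_h)^{a_h}\hat G_h$ identifies the local solutions at $p_h$ and $p_{\bar h}$, so the monodromy data do not depend on $t$. For frozen models $\omega_{loc}$ is the time-independent form of [DDG2]:

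$$\omega_{3pt}=\sum_h\operatorname{tr}\big(a_h\,\delta\hat G_h\,\hat G_h^{-1}\big)(p_h)+\sum_k\operatorname{tr}\big(m_k\,\delta\hat G_k\,\hat G_k^{-1}\big)(z_k),$$

with all matrices taken in the frames of the model.

The phase space $\mathcal A_{g,n}$ consists of the following data, modulo constant gauge transformations:

- a point $t\in\mathbb T_{g,n}$ and Schottky twists $T\in SL_N^g$;
- a traceless twisted differential $L$ with simple poles and residues $G_k^{-1}m_kG_k$;
- the matrices $G_k\in SL_N$ and $m_k$, where $m_k$ is diagonal and no two of its diagonal entries differ by an integer.

The extended character variety $\mathcal M_{g,n}$ consists of the monodromy representation and the pairs $(C_k,m_k)$ with $C_k\in SL_N$, modulo the choice of $\Phi$.

Let $r=(N^2-1)(g-1)$. Near an irreducible $T$ choose a slice $T(Q)$, $Q\in\mathbb C^r$, transverse to conjugation. Define $P_a=P_a(L)$ by

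$$\sum_j\operatorname{tr}(\Pi_jT_j^{-1}\delta T_j)=\sum_{a=1}^rP_a\,\delta Q_a .$$

For $\chi\in(\mathbb C^*)^g$, let $K_\chi$ and $K^0_\chi$ be the operators of $\nabla$ and $\nabla^0$ with each $\Psi_{h_j}$ multiplied by $\chi_j$. This parameter plays the role of $\rho$ in [DDG2].

**Theorem 2.** *Let $g\ge2$, $n\ge0$, $N\ge2$, and fix any pants decomposition. Near each point of a dense open subset of $\mathcal A_{g,n}$ the following hold.*

1. *Both $(t,Q,P,m_k,G_k)$ and $(t,\mu)\in\mathbb T_{g,n}\times\mathcal M_{g,n}$ are coordinates, and frozen models exist.*
2. *For generic $\chi$, the function*
$$\mathcal T=\prod_eq_e^{\frac12\operatorname{tr}a_h^2}\;\frac{\det(1-K_\chi)}{\det(1-K^0_\chi)}$$
*is holomorphic, has no zeros, does not depend on $\chi$, and satisfies (1). In particular $\partial_{t_j}\log\mathcal T=H_j$.*
3. *$\log\mathcal T$ generates the monodromy map:*
$$\delta\log\mathcal T=\sum_aP_a\delta Q_a+\sum_k\operatorname{tr}(m_k\,\delta G_kG_k^{-1})-\sum_jH_j\delta t_j-\omega_{3pt}.$$
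*At fixed $m_k$ we have $\delta\omega_{3pt}=\frac{i}{2\pi}\Omega_G$, where $\Omega_G$ is the Atiyah–Bott–Goldman form.*

**Corollary 3.** *Consider Fuchsian connections parametrized by $(t,\mu)$, with frozen models and $\mathcal D_\nabla\not\equiv0$. Let $\nabla^0$ be any twist whose models are frozen with parameters $Q$, where $Q(t,\mu)$ is a submersion. If $\Omega_G$ vanishes on this family of twists, then locally $\omega^0_{loc}=\delta W(Q)$, and $e^{-W}\mathcal D_\nabla/\mathcal D_{\nabla^0}$ satisfies (1) with momenta $P_a$ linear in $L$.*

**Theorem 4.** *Consider frozen models with $\mu$ in a polydisc $U$.*

1. *$\mathcal D_\nabla$ is holomorphic on all of $\mathbb T_{g,n}\times U$. It vanishes exactly where $H^0(E\otimes\kappa)\ne0$.*
2. *Suppose that frozen models for a second pants decomposition give the same $(\Sigma,\kappa,E,\nabla)$ and the same local solutions at the $z_k$, and that $\mathcal D_\nabla\not\equiv0$. Put $\rho_k=(du_k'/du_k)(z_k)$. Then*
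$$\frac{\mathcal D_\nabla}{\mathcal D'_\nabla}=f(t)\,\Upsilon(\mu)\prod_k\rho_k(t)^{\frac12\operatorname{tr}m_k^2},\qquad \delta\log\Upsilon=\omega'_{3pt}-\omega_{3pt},$$
*where $f$ is independent of $\mu$.*

For an elementary move, the contributions of the unchanged pants cancel in $\omega'_{3pt}-\omega_{3pt}$. The equation for $\Upsilon$ is then the one for a four-holed sphere or a one-holed torus. For $N=2$ these were integrated in [ILP, DDG3].

## 3. Variation of the determinant

This section uses only condition 1 in the definition of a model. That condition implies $\deg E=0$.

Let $\pi_h$ be the projection of $L^2(c_e)$ onto half-differentials holomorphic in $\Delta_h$, along those holomorphic in $\Delta_{\bar h}$. Thus $\pi_h+\pi_{\bar h}=1$ on $L^2(c_e)$, and

$$\pi_{\bar h}f(x)=\oint_{\partial\Delta_h}\mathcal C(x,y)f(y)\qquad(x\notin\Delta_h).$$

Operators on $L^2(c_e)$ are extended by zero to $\mathcal H$. Holomorphy of the kernel gives $K_{hh'}=\pi_hK_{hh'}\pi_{\bar h'}$. Hence

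$$\sum_{h'}K_{hh'}=\pi_hK,\qquad\sum_hK_{hh'}=K\pi_{\bar h'}.\tag{7}$$

Write $U_hf=\phi_h^*(\Psi_hf)$ for half-differentials $f$.

**Lemma 5.** *For each $h$, let $f_h$ be holomorphic near $\partial\Delta_h$. There exist $f_v$ holomorphic near $F_v$ with $f_h=U_hf_{v(h)}$ if and only if $\pi_hf_h=\sum_{h'}K_{hh'}f_{h'}$ for all $h$.*

*Proof.* In the interior of $F_v$ define

$$\tilde f_v=\sum_{v(h')=v}\oint_{\partial D_{h'}}\mathcal C(\cdot,y)\,(U_{h'}^{-1}f_{h'})(y).$$

By contour deformation it continues across $\partial F_v$. By the definition of $K$,

$$U_h\tilde f_v=\pi_{\bar h}f_h+\sum_{h'}K_{hh'}f_{h'}.\tag{8}$$

If the stated equations hold, the right side equals $f_h$. Conversely, if the $f_v$ exist, Cauchy's formula gives $\tilde f_v=f_v$, and (8) gives the equations. ∎

Any solution of $f=Kf$ is holomorphic near the curves. Lemma 5 and (7) therefore give

$$\ker(1-K)\cong H^0(E\otimes\kappa).\tag{9}$$

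Suppose this space vanishes. By Riemann–Roch, so does $H^1(E\otimes\kappa)$. There is then a unique *Szegő kernel* $S(x,y)$ [Fa]. It is the meromorphic section of $(E\otimes\kappa)\boxtimes(E^*\otimes\kappa)$ that is holomorphic off the diagonal and has $S-\mathcal C$ holomorphic near the diagonal.

Put $S^{reg}=S-\mathcal C$ when $x$ and $y$ lie in the same chart, and $S^{reg}=S$ when they lie on different necks. Define

$$s_0=S^{reg}(x,x),\qquad s_1=\tfrac12(\partial_x-\partial_y)S^{reg}\big|_{y=x}.$$

Under Möbius maps, $s_0$ transforms as a one-form and $s_1$ as a quadratic differential.

**Proposition 6.** *Where $\det(1-K)\neq0$,*

$$\delta\log\det(1-K)=\sum_h\oint_{\partial\Delta_h}\operatorname{tr}(\xi_hs_1+\eta_hs_0).$$

*Proof. Step 1: the resolvent.* Put $S_hf=\oint_{\partial\Delta_h}S^{reg}(\cdot,y)f(y)$, so that $S_{\bar h}=-S_h$. Let $R=\sum_hS_h\pi_{\bar h}$.

For $f$ holomorphic near the curves, the section $\sum_h\oint_{\partial\Delta_h}S(\cdot,y)(\pi_{\bar h}f)(y)$ of $E\otimes\kappa$ is holomorphic off the curves. The piece $F_{v(h)}$ lies on the side $\Delta_{\bar h}$ of the neck, so the boundary value from that piece is $f_h=\pi_{\bar h}f+Rf$.

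Lemma 5 gives $\pi_hRf=\pi_hK(f+Rf)$. Summing over $h$, and using that such $f$ are dense, we get $R=K(1+R)$. Thus

$$(1-K)^{-1}=1+R,\qquad K(1+R)=(1+R)K=R.$$

*Step 2: the variation of $K$.* Differentiating $U_hf=\sqrt{\phi_h'}\,(\Psi_hf)\circ\phi_h$ gives

$$X_h:=\delta U_h\,U_h^{-1}=\xi_h\partial_w+\tfrac12\xi_h'+\eta_h.$$

By (8), $K_{hh'}+\delta_{hh'}\pi_{\bar h}$ is a Cauchy integral on $\mathbb P_v$, composed with $U_h$ on the left and $U_{h'}^{-1}$ on the right. On holomorphic densities the Cauchy integral does not change when its contour moves slightly. Using (7), we obtain

$$\delta K=\sum_h\big(X_h\pi_hK-K\pi_{\bar h}X_h+[X_h,\pi_{\bar h}]\big).$$

The vector field $\xi_h$ is an infinitesimal Möbius map, so it preserves $\mathcal C$. Hence $[X_h,\pi_{\bar h}]$ has the smooth kernel $(\eta_h(x)-\eta_h(y))\mathcal C(x,y)$. Its trace is $\oint d\operatorname{tr}\eta_h=0$.

*Step 3: the trace.* The operators $K$ and $R$ are smoothing, and $X_h$ and $\pi_h$ are pseudodifferential, so cyclicity of the trace applies:

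$$\operatorname{Tr}\big((1+R)\delta K\big)=\sum_h\operatorname{Tr}R\big(X_h\pi_h-\pi_{\bar h}X_h+[X_h,\pi_{\bar h}]\big)=\sum_h\operatorname{Tr}R(\pi_h-\pi_{\bar h})X_h.$$

Since $R(\pi_h-\pi_{\bar h})=-S_h$, we get

$$\delta\log\det(1-K)=\sum_h\operatorname{Tr}X_hS_h=\sum_h\oint_{\partial\Delta_h}\operatorname{tr}\Big[\big(\xi_h\partial_x+\tfrac12\xi_h'+\eta_h\big)S^{reg}\Big]_{y=x}.$$

Integrating the term with $\xi_h'$ by parts gives the result. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *$\Lambda_\nabla(J)$ does not depend on the presentation.*

*Proof.* Change a neck frame by $Y(w)$. Then $J$ is conjugated by $Y$, and

$$\eta_h\mapsto Y\eta_hY^{-1}+\delta Y\,Y^{-1}-\xi_hY'Y^{-1},\qquad A\mapsto YAY^{-1}-dY\,Y^{-1}.$$

The integrand changes by $\operatorname{tr}(JY^{-1}\delta Y)$ for both $h$ and $\bar h$. The two contours have opposite orientations, so these changes cancel.

Next change the frame on $F_v$, so that $\Psi_h\mapsto\Psi_hY$ and $\hat G_k\mapsto\hat G_kY$. This adds the integrals of $\operatorname{tr}(J\,\delta Y\,Y^{-1})$ over the $\partial D_h$ and its residues at the $z_k\in F_v$. Their sum is zero by the residue theorem on $F_v$. ∎

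We next form frame-independent objects from the Szegő kernel. Under a change of frame, $S\mapsto Y(x)S\,Y(y)^{-1}$. Let $b=Y'Y^{-1}$, evaluated at $(x+y)/2$. Then

$$Y(x)Y(y)^{-1}=1+(x-y)b+\tfrac12(x-y)^2b^2+O((x-y)^3),$$

and therefore

$$s_0\mapsto Ys_0Y^{-1}+b,\qquad \operatorname{tr}s_1\mapsto\operatorname{tr}\big(s_1+bYs_0Y^{-1}+\tfrac12b^2\big).$$

It follows that $\sigma=\operatorname{tr}(s_1-\frac12s_0^2)$ is a holomorphic quadratic differential on $\Sigma$, and that $d-s_0$ is a holomorphic connection on $E$. Neither depends on $\nabla$. Define the $\operatorname{End}E$-valued one-form

$$J_\nabla=\nabla-(d-s_0).$$

**Proposition 8.** *Where $\mathcal D_\nabla\ne0$,*

$$\delta\log\mathcal D_\nabla=V\big(\sigma+\tfrac12\operatorname{tr}J_\nabla^2\big)+\Lambda_\nabla(J_\nabla)-\omega_{loc}.$$

*Proof.* Write $J=J_\nabla$. On a neck, $s_0=J-A$ and $\operatorname{tr}s_1=\sigma+\frac12\operatorname{tr}(J-A)^2$. The integrand in Proposition 6 is therefore

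$$\xi_h\big(\sigma+\tfrac12\operatorname{tr}J^2\big)+\operatorname{tr}J(\eta_h-\xi_hA)+\big(\tfrac12\xi_h\operatorname{tr}A^2-\operatorname{tr}\eta_hA\big).\tag{10}$$

The first term gives $V(\sigma+\frac12\operatorname{tr}J^2)$.

Near $z_k$ the difference $J-L_v=s_0$ is holomorphic. So the second term gives $\Lambda_\nabla(J)$ minus the contributions of the $z_k$ to $\omega_{loc}$.

For the third term, drop the index $h$. Since $A=a\,dw/w$, and $\xi$ and $\eta$ are holomorphic in $\Delta$, its integral is

$$I=\tfrac12\xi'(0)\operatorname{tr}a^2-\operatorname{tr}a\eta(0).$$

Put $\ell=\log(w/u)$, so that $\hat G=e^{\ell a}\Psi$. Write $\phi(w)=p+\epsilon w+\beta w^2+\cdots$, using the coordinate $1/z$ if $p=\infty$. Then

$$\xi'(0)=\delta\log\epsilon-2\beta\epsilon^{-2}\delta p,\qquad \ell=-\log\epsilon-\beta\epsilon^{-2}(z-p)+\cdots.$$

Hence $(\delta\ell)(p)=-\frac12\xi'(0)-\frac12\delta\log\epsilon$.

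The residue of $L_v$ at $p$ is $\hat G^{-1}a\hat G$. Since $a$ commutes with its exponentials, $\operatorname{tr}\big(a\,\delta(e^{\ell a})e^{-\ell a}\big)=\operatorname{tr}\big(a\,\delta(\ell a)\big)$. Consequently

$$\operatorname{Res}_p\operatorname{tr}(L_v\hat G^{-1}\delta\hat G)=\operatorname{tr}a\eta(0)+\operatorname{tr}\big(a\,\delta(\ell a)\big)(p)=-I-\delta\big(\tfrac12\operatorname{tr}a^2\log\epsilon\big).\tag{11}$$

Sum over $h$. The third term of (10) gives minus the contributions of the $p_h$ to $\omega_{loc}$, minus the logarithmic differential of the prefactor in (2). This proves the formula. ∎

**Proof of (5).** Apply Proposition 8 to $\nabla$ and to $\nabla^0$. By Lemma 7, both forms $\Lambda$ may be computed in a single presentation. Put $J_0=J_{\nabla^0}$. Then

$$J_\nabla=J_0+L,\qquad \Lambda_\nabla(J)=\Lambda_{\nabla^0}(J)-V(\operatorname{tr}JL).$$

Subtracting the two formulas gives

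$$\delta\log\mathcal T+\omega_{loc}-\omega^0_{loc}=\Lambda_{\nabla^0}(L)+V\Big(\operatorname{tr}\big[\tfrac12(J_0+L)^2-\tfrac12J_0^2-(J_0+L)L\big]\Big)=\omega .$$

By (9), the two determinants vanish on the same proper analytic subset of $B$. We have proved (5) on its complement, which is connected and dense.

The right side of (5) is holomorphic on all of $B$. It is therefore closed, and equals $\delta F$ for a holomorphic function $F$. So $\mathcal T$ is a nonzero constant times $e^F$, which gives the extension. For a Schottky twist in flat frames $L_v^0=0$, so $\omega^0_{loc}=0$.

**Lemma 9.** *For an isomonodromic vector $\partial$ and any $J$,*

$$\Lambda_\nabla(J)(\partial)=-\sum_k\operatorname{Res}_{z_k}\operatorname{tr}\big(\hat G_kJ\hat G_k^{-1}\partial\Theta_k\big).$$

*Proof.* Let $\Phi_v$ and $\Phi_e$ be the matrices of $\Phi$ on $F_v$ and on a neck, and let $M_v$ and $M_e$ be the corresponding matrices $\Phi^{-1}\partial\Phi$. Differentiating $\Phi_v(z)=\Phi_e(\phi_h^{-1}z)\Psi_h(z)$ gives

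$$(\eta_h-\xi_hA)(\partial)=\Psi_hM_v\Psi_h^{-1}-M_e.\tag{12}$$

In $\Lambda_\nabla(J)(\partial)$ the terms with $M_e$ cancel between $h$ and $\bar h$. By the residue theorem on $F_v$, the terms with $M_v$ give $-\sum_k\operatorname{Res}_{z_k}\operatorname{tr}JM_v$. Now apply (4). ∎

Since $\omega=\Lambda_\nabla(L)+V(\frac12\operatorname{tr}L^2)$, Lemma 9 gives (6). Theorem 1 is proved. ∎

**Example.** Take $N=1$, one vertex and one edge, with $z=qw$ on $|w|\le1$ and $z=w$ on $|w|\ge1$. The operator $K^0$ is diagonal on monomials, and

$$Z(T):=\det(1-K^0)=\prod_{l\ge0}(1-Tq^{l+1/2})(1-T^{-1}q^{l+1/2}).$$

This is the origin of the theta function factor in genus one.

The Lax matrix $L=(a+1)\,dz/z$ has a model with $L_v=a\,dz/z$, $\Psi_h=T/q$ and $\Psi_{\bar h}=1$. Thus

$$\mathcal T=q^{a^2/2}Z(T/q)/Z(T)=-Tq^{(a^2-1)/2}.$$

The definitions give $\omega=(a+1)\delta\log T-\frac12(a+1)^2\delta\log q$ and $\omega_{loc}=a\,\delta\log(Tq^{-a-1})$. Their difference is $\delta\log\mathcal T$, as (5) asserts.

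## 5. Existence of models and the Goldman form

We use the following standard fact [Ma]. Consider a holomorphic family of bundles on $\mathbb P^1$ over a connected base, with at least one trivial member. Then the nontrivial members form a proper analytic subset. Off that subset, trivializations can locally be chosen holomorphically.

**Lemma 10.** *Fix a Schottky twist and a traceless Lax matrix $L$ with poles of any order. There are numbers $s$ arbitrarily close to $1$ for which $\nabla^0+sL$ has a model with traceless $a_h$. This model extends holomorphically to all nearby data.*

*Proof.* Let $\Phi$ be a solution on a neck, normalized at a base point. Let $2\pi i\,a_h$ be a logarithm of its monodromy. Then $w_h^{-a_h}\Phi$ defines a neck frame satisfying condition 2.

Extend $E|_{F_v}$ over the discs $D_h$ by declaring these frames holomorphic there. This gives a bundle $E_v$ on $\mathbb P_v$. Trivializations of all the $E_v$ give a model.

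For $s=0$ and $a_h=0$, the $E_v$ are trivial. They remain trivial for small $s$ if we use principal logarithms.

The neck monodromies are entire in $s$, so their eigenvalue multiplicities are locally constant off a discrete set. Along any path avoiding that set, the logarithms continue analytically by the holomorphic functional calculus. Their traces stay zero by continuity. By the fact above, the continued $E_v$ are trivial except at isolated values of $s$. Such paths reach points arbitrarily close to $1$.

Finally, the same functional calculus extends the logarithms to nearby data, and the trivializations extend with them. ∎

For the next lemma, fix the sewing data and the marked points. Let $\nabla$ be Fuchsian, with a model and local solutions $u_k^{m_k}\hat G_k$.

Take a smooth frame of $E$, holomorphic in the parameters, whose matrix $Y_v$ on $F_v$ equals $\hat G_k$ near $z_k$. Such frames exist locally in $B$. We can even require $Y_v=\Psi_h$ near $D_h$, because all these matrices are defined on disjoint discs.

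Write $\nabla=d+\mathsf A$ in this frame. At fixed $m_k$, the Atiyah–Bott–Goldman form is

$$\Omega_G(\partial_1,\partial_2)=\int_\Sigma\operatorname{tr}\partial_1\mathsf A\wedge\partial_2\mathsf A.$$

**Lemma 11.** *In this setting:*

1. *$\Lambda_\nabla(J)=\frac{i}{2\pi}\int_\Sigma\operatorname{tr}J\wedge\delta\mathsf A$ for every such smooth frame.*
2. *At fixed $m_k$, $\ \delta\omega_{loc}=\frac i{2\pi}\Omega_G$.*

*Proof.* Put $\beta=Y_v^{-1}\delta Y_v$ and $d_L=d+[L_v,\cdot\,]$. From $\mathsf A=Y_vL_vY_v^{-1}-dY_v\,Y_v^{-1}$ we get

$$Y_v^{-1}\,\delta\mathsf A\,Y_v=\delta L_v-d_L\beta.$$

(1) Products of $(1,0)$-forms vanish, so $\operatorname{tr}J\wedge\delta\mathsf A=d\operatorname{tr}(J\beta)$ on $F_v$. Apply Stokes' theorem to $F_v$ minus small discs around the $z_k$. On a neck $Y_v=Y_e\Psi_h$, where $Y_e$ is the matrix of the smooth frame there. The terms with $Y_e^{-1}\delta Y_e$ cancel between $h$ and $\bar h$. What remains is $-2\pi i\,\Lambda_\nabla(J)$.

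(2) Take $Y_v=\Psi_h$ near $D_h$, and write $\beta_i=\beta(\partial_i)$. Then

$$\operatorname{tr}\partial_1\mathsf A\wedge\partial_2\mathsf A=d\operatorname{tr}\big(\beta_2\,\partial_1L_v-\beta_1\,\partial_2L_v+\beta_1\,d_L\beta_2\big).$$

The $\beta_i$ are holomorphic on each removed disc, so $\operatorname{tr}\beta_1d\beta_2$ contributes no boundary term. Stokes' theorem gives

$$\Omega_G(\partial_1,\partial_2)=-2\pi i\sum_{v,p}\operatorname{Res}_p\operatorname{tr}\big(\beta_2\,\partial_1L_v-\beta_1\,\partial_2L_v-L_v[\beta_1,\beta_2]\big).$$

Thus $\Omega_G=-2\pi i\,\delta\sum_{v,p}\operatorname{Res}_p\operatorname{tr}(L_v\beta)$. By (11) with $\xi=0$, this sum of residues differs from $\omega_{loc}$ by an exact form. ∎

## 6. Proof of Theorem 2

**Step 1: the coordinates $(P,Q)$.** Let $\operatorname{End}_0E$ denote the traceless endomorphisms. Call $(t,T)$ *regular* if

- $T$ is irreducible;
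- $H^0(\operatorname{End}_0E)=0$;
- the map $\varphi\mapsto(P_a(\varphi))$ is injective on $H^0(\operatorname{End}_0E\otimes\Omega^1)$.

Under the second condition, Riemann–Roch shows that $H^0(\operatorname{End}_0E\otimes\Omega^1)$ has dimension $r$. So at regular points the map is bijective.

Every irreducible unitary $T$ is regular, by the following argument of Florentino [Fl]. Holomorphic sections of a unitary flat bundle are parallel, which gives the second condition.

For the third, suppose that all $P_a(\varphi)=0$. Cauchy's theorem gives $\sum_j(\Pi_j-T_j\Pi_jT_j^{-1})=0$ for the periods $\Pi_j$ of $\varphi$. So the covector $\sum_j\operatorname{tr}(\Pi_jT_j^{-1}\delta T_j)$ vanishes along the conjugation orbit as well as along the slice. Hence all $\Pi_j=0$.

Therefore $\varphi=df$ on the planar surface $F$ obtained by cutting $\Sigma$ along the $g$ curves outside the tree. In the neck frames, the jumps of $f$ across the cuts are constant. By unitarity,

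$$\int_F\operatorname{tr}\varphi\wedge\varphi^*=\int_{\partial F}\operatorname{tr}f\varphi^*$$

is a sum of pairings of these constants with the periods of $\varphi^*$ along the cuts. Those periods vanish, so $\varphi=0$.

By semicontinuity, each of the three conditions removes a closed analytic subset from the locus where the preceding ones hold. Since $SL_N^g$ is connected, the regular pairs form a dense open set.

At a regular pair, $H^1(\operatorname{End}_0E\otimes\Omega^1)=0$ by Serre duality. So the residues of $L$ and the $P_a$ can be prescribed freely, and they determine $L$. Thus $(t,Q,P,m_k,G_k)$ are coordinates.

**Step 2: the coordinates $(t,\mu)$.** Discard the $L$ with reducible monodromy. They form a proper analytic subset, because $L=0$ has monodromy $T$. At irreducible monodromy, $\mathcal M_{g,n}$ is smooth of dimension $2r+n(N^2-1)+n(N-1)$. This is also the number of coordinates $(Q,P,m_k,G_k)$.

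It therefore suffices to show that a tangent vector $\partial$ with $\partial t=0$ and $\partial\mu=0$ is zero. Normalize $\Phi$ so that $\det\Phi=1$ and its monodromy data lie in a local slice for conjugation. Then $\partial$ is isomonodromic, with $\partial\Theta_k=0$.

For every holomorphic traceless $\varphi$, Lemma 9 gives

$$\sum_aP_a(\varphi)\,\partial Q_a=\Lambda_\nabla(\varphi)(\partial)=0.$$

By regularity, $\partial Q=0$. Now (12) and (4) show that $M=\Phi^{-1}\partial\Phi$ is a holomorphic section of $\operatorname{End}_0E$, so $M=0$. Hence $\partial L=0$ and $\partial G_k=0$, and so $\partial=0$.

**Step 3: frozen models.** By Lemma 10, holomorphic families of models exist near each point of a dense open set. Let $(t_0,\mu_0)$ be such a point. Take the models at $(t_0,\mu)$ and sew them with the maps $\phi_h(t)$, as in §2.4.

The resulting connection has extended monodromy data $\mu$ for every $t$. Let $\tilde\Phi$ be its fundamental solution, normalized to have the same data as the solution $\Phi$ at $(t,\mu)$. Then $\tilde\Phi^{-1}\Phi$ is single-valued. It is holomorphic and invertible at the $z_k$, because the $C_k$ and $m_k$ agree.

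So $\tilde\Phi^{-1}\Phi$ is an isomorphism of connections that respects the frames at the poles. This gives frozen models and proves part 1.

**Step 4: the parameter $\chi$.** Multiplying the $\Psi_{h_j}$ by constants $\chi_j$ tensors $E$ with a flat line bundle, also denoted $\chi$. It changes neither $\omega$ nor $\omega_{loc}$.

Every degree zero line bundle arises in this way, since adding a holomorphic differential to its connection can make the monodromy along the $g$ cut curves trivial. So $H^0(\chi\otimes\kappa)=0$ on $\Sigma_{t_0}$ for generic $\chi$.

For such $\chi$, the function $T\mapsto\det(1-K_\chi^0)$ on $SL_N^g$ is holomorphic and conjugation invariant. By (9) it is nonzero at $T=1$. It therefore does not vanish identically on the slice, and Theorem 1 applies to $E\otimes\chi$.

If $\chi$ is treated as a parameter, the coefficient of $\delta\log\chi_j$ in (5) is $\operatorname{tr}\Pi_j-\operatorname{tr}a_{h_j}=0$. So $\mathcal T$ does not depend on $\chi$.

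**Step 5: the formula.** The poles are simple and fixed in $\mathbb P_v$, so (3) reads

$$\omega=\sum_aP_a\delta Q_a+\sum_k\operatorname{tr}(m_k\,\delta G_kG_k^{-1})-\sum_jH_j\delta t_j .$$

Together with (5) and Lemma 11(2), this proves part 3.

On vectors with $\delta t=0$, the formula of part 3 agrees with (1). The vector $\partial_{t_j}$ at fixed $\mu$ is isomonodromic, with $\partial_{t_j}\Theta_k=0$. By (6), $\omega(\partial_{t_j})=H_j$, while $\omega_{3pt}(\partial_{t_j})=0$. These two kinds of vectors span the tangent space, so (1) holds. ∎

## 7. Proofs of Corollary 3 and Theorem 4

*Proof of Corollary 3.* The form $\omega^0_{loc}$ is pulled back from the space of $Q$. By Lemma 11(2) applied to $\nabla^0$, its differential there is $\frac i{2\pi}\Omega_G=0$. So locally $\omega^0_{loc}=\delta W$, and (5) gives

$$\delta\log(e^{-W}\mathcal T)=\omega-\omega_{3pt}.$$

Measure $G_k$ in a flat frame $\Phi^0$ of $\nabla^0$ whose monodromy depends only on $Q$. The form

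$$\Lambda_{\nabla^0}(L)-\sum_k\operatorname{tr}(m_k\,\delta G_kG_k^{-1})$$

is then $\Lambda_{\nabla^0}(L)$ computed with $\Phi^0$ as the formal frame at each $z_k$. By Lemma 9 for $\nabla^0$, it vanishes on every vector with $\delta Q=0$. It therefore equals $\sum_aP_a\delta Q_a$, with $P_a$ linear in $L$. Now argue as in Step 5. ∎

*Proof of Theorem 4.* (1) Curves $c_e$ that give sewing data at $t_0$ also do so at nearby $t$. So (2) is holomorphic near every point.

It does not depend on the choice of the pants curves within their isotopy class. Indeed, an isotopy in $\Sigma\setminus\{z_k\}$ lifts to one that avoids all special points, because these are lifts of marked points or limit points. Each $\operatorname{Tr}K^l$ is a sum of iterated integrals of kernels holomorphic near the contours, so it is constant along the isotopy. These traces determine $\det(1-K)$.

Since $\mathbb T_{g,n}$ is simply connected, the logarithms and the lifts to $SL_2$ are globally defined. The zero set is given by (9).

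(2) At fixed $t$, Proposition 8 gives

$$\delta_{\mathcal M}\log\mathcal D_\nabla=\Lambda_\nabla(J_\nabla)-\omega_{3pt},$$

and likewise for $\mathcal D'_\nabla$. An arbitrary change of coordinate alters $\mathcal C(x,y)$ by $O(x-y)$. So $s_0$, and hence $J_\nabla$, is the same for both decompositions.

By Lemma 11(1), $\Lambda_\nabla(J_\nabla)$ depends on the decomposition only through the frames at the poles. These are related by $\hat G_k'=(u_k/u'_k)^{m_k}\hat G_k$. Since $J_\nabla$ has the same residues as $\nabla$, this change adds $-\sum_k\log\rho_k\operatorname{tr}(m_k\delta m_k)$ to $\Lambda_\nabla(J_\nabla)$. Hence

$$\delta_{\mathcal M}\log\frac{\mathcal D_\nabla}{\mathcal D'_\nabla}=\omega'_{3pt}-\omega_{3pt}+\delta_{\mathcal M}\sum_k\tfrac12\operatorname{tr}m_k^2\,\log\rho_k .$$

The form $\omega'_{3pt}-\omega_{3pt}$ on $U$ is therefore closed, and equals $\delta\log\Upsilon$ for some $\Upsilon(\mu)$. The remaining factor has zero $\mu$-derivative, so it is a function $f(t)$. ∎

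## References

[B] M. Bertola, *The dependence on the monodromy data of the isomonodromic tau function*, arXiv:0902.4716.

[Be] L. Bers, *Automorphic forms for Schottky groups*, Adv. Math. 16 (1975).

[BK] M. Bertola, D. Korotkin, *Tau-functions and monodromy symplectomorphisms*, arXiv:1910.03370.

[BNR] M. Bertola, C. Norton, G. Ruzza, *Higgs fields, non-abelian Cauchy kernels and the Goldman symplectic structure*, arXiv:2102.09520.

[BR] M. Bertola, G. Ruzza, *Integrable kernels on Riemann surfaces, Riemann–Hilbert problems, and Fredholm determinants*, arXiv:2612.00372.

[CGL] M. Cafasso, P. Gavrylenko, O. Lisovyy, *Tau functions as Widom constants*, arXiv:1712.08546.

[DDG1] F. Del Monte, H. Desiraju, P. Gavrylenko, *Isomonodromic tau functions on a torus as Fredholm determinants, and charged partitions*, arXiv:2011.06292.

[DDG2] F. Del Monte, H. Desiraju, P. Gavrylenko, *Monodromy dependence and symplectic geometry of isomonodromic tau functions on the torus*, arXiv:2211.01139.

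[DDG3] F. Del Monte, H. Desiraju, P. Gavrylenko, *Modular transformations of tau functions and conformal blocks on the torus*, arXiv:2508.14030.

[Fa] J. Fay, *The non-abelian Szegő kernel and theta-divisor*, Contemp. Math. 136 (1992).

[Fl] C. Florentino, *Schottky uniformization and vector bundles over Riemann surfaces*, arXiv:math/0104211.

[GL] P. Gavrylenko, O. Lisovyy, *Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions*, arXiv:1608.00958.

[He] D. Hejhal, *On Schottky and Teichmüller spaces*, Adv. Math. 15 (1975).

[HN] Q. Hao, A. Neitzke, *A new construction of $c=1$ Virasoro blocks*, arXiv:2407.04483.

[ILP] A. Its, O. Lisovyy, A. Prokhorov, *Monodromy dependence and connection formulae for isomonodromic tau functions*, arXiv:1604.03082.

[JMU] M. Jimbo, T. Miwa, K. Ueno, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I*, Physica D 2 (1981).

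[Kr] I. Krichever, *Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations*, Mosc. Math. J. 2 (2002).

[LO] A. Levin, M. Olshanetsky, *Hierarchies of isomonodromic deformations and Hitchin systems*, Amer. Math. Soc. Transl. (2) 191 (1999).

[Ma] B. Malgrange, *Sur les déformations isomonodromiques I*, Progr. Math. 37 (1983).

[TZ] M. Tuite, A. Zuevsky, *The Szegő kernel on a sewn Riemann surface*, arXiv:1002.4114.
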